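# Single-shot many-atom Hong-Ou-Mandel interferometry with interacting atoms in optical tweezers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong-Ou-Mandel interference measures the exchange symmetry of two bosons in a single run. Its extensions to $N$ particles rely on non-interacting dynamics and infer the $N$-particle indistinguishability $F$ from averages. Here we show theoretically that the on-site interaction of atoms in tunnel-coupled tweezers allows an exact projective measurement for every $N$, with no auxiliary atoms. After $N-1$ rounds of pair collisions, all atoms return to their initial wells with probability exactly $F$, and they are then perfectly indistinguishable. We prove that a non-interacting interferometer with no false positives, even with feed-forward, accepts ideal bosons with probability at most $N!/N^{N-1}$, a sharp bound. Interactions also reduce the number of runs needed to detect an exponentially small $F$ almost quadratically. Finally, $O(N^2)$ rounds write the Young tableau of the atoms into one image, and the same pulses realize every measurement that is blind to the atoms' internal states.

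---

Two indistinguishable bosons leave a balanced beamsplitter together [1]. Kaufman *et al.* observed this Hong-Ou-Mandel (HOM) effect with two laser-cooled atoms in tunnel-coupled tweezers [2], and it has since been seen with atom pairs in free flight and in lattices [3,4]. An atomic boson sampler has reached a HOM contrast of 97% and interfered up to 180 atoms [5]. These experiments keep interactions weak, and Ref. [2] had to rule them out as the origin of its signal.

For $N$ particles, the figure of merit is the weight $F$ of their spin and motional state in the permutation-symmetric subspace. It equals the fidelity to the nearest perfectly indistinguishable state [6,7]. Bunching statistics give partial information about indistinguishability [5,8,9]. The strongest existing method, due to Robbio *et al.* [7], estimates $F$ for arbitrary states with randomized Fourier interferometers and number-resolving detectors, and it is sample-optimal near $F=1$. None of these methods projects the particles onto the symmetric subspace.

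Here we construct a tweezer interferometer that does, and we prove that no non-interacting interferometer can do so for $N\ge3$. We then extend it to all measurements of exchange symmetry. Circuits for such measurements are known for a general quantum computer [10–12], and a cold-atom controlled swap using an auxiliary Rydberg atom has been proposed [13]. Our contributions are an exact realization that uses only tunneling and collisions of the atoms under test, and a proof of its advantage over adaptive linear optics. The results are analytical, and we report no experiment or simulation.

We use the Hubbard model of Ref. [2], extended to many wells ($\hbar=1$):

$$
H=-\sum_{(x,y),\alpha}J_{xy}(t)\,\big(a^\dagger_{x\alpha}a_{y\alpha}+\text{h.c.}\big)+\sum_x\Delta_x(t)\,n_x+\frac U2\sum_x n_x(n_x-1).\tag{1}
$$

Here $x$ labels wells, and $\alpha$ labels a *hidden* state, such as spin or axial motion, in a space of any dimension. The interaction $U\neq0$ is fixed and can have either sign. The biases $\Delta_x$ are adjustable, and the tweezers can be moved to couple any disjoint pairs of wells with $0\le J\le0.65|U|$.

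Initially, atom $k$ occupies its own *home* well. The joint hidden state $\rho$ is arbitrary and may be entangled. With $\hat P_\sigma$ permuting the hidden states,

$$
\Pi=\frac1{N!}\sum_{\sigma\in S_N}\hat P_\sigma,\qquad F=\mathrm{Tr}\,\rho\,\Pi .
$$

We call an apparatus *blind* if it acts only on the positions of the atoms.

The basic element is a sequence of three resonant tunneling pulses in a double well (Table S1). It lasts $4\pi/|U|$ and acts exactly as

$$
\text{one atom:}\ \ -1,\qquad\qquad\text{one atom in each well:}\ \ -\hat P_{jk},\tag{2}
$$

where $\hat P_{jk}$ swaps the two hidden states (Sec. I B). A symmetric pair coalesces as in the HOM effect, acquires an interaction phase, and separates again. An antisymmetric pair does neither.

Suppose one well always holds atom $j$ and the other holds part of the wavefunction of atom $k$. Up to a global sign, Eq. (2) then swaps the two hidden states in that branch only, so the path of an atom controls its own exchange. Related ideas appear in collisional gates [14,15], in two-atom exchange interferometry [16], and in the optical gate that places a nonlinear phase between two beamsplitters [17].

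The interferometer treats the atoms in the order $k=N,N-1,\dots,2$, with three steps for each:

1. Split atom $k$ equally over $k$ wells.
2. For all $j<k$ in parallel, apply Eq. (2) to the $j$th of these wells and the home well of atom $j$. We call this a *round*.
3. Undo the splitting.

The amplitude for atom $k$ to return home is the operator $(1+X_k)/k$, where $X_k=\sum_{j<k}\hat P_{jk}$. These factors are those of the symmetrization network of Barenco *et al.* [10], and their product is $\Pi$. This gives our first result (Sec. I C). *For every $N$ and $\rho$, the probability that all atoms return home, and their hidden state when they do, are*

$$
P_{\rm home}=F,\qquad \rho_{\rm home}=\Pi\rho\,\Pi/F .\tag{3}
$$

The signal has unit contrast at finite $U$. No well ever holds more than two atoms, and each atom is alone when imaged, so light-assisted collisions do not affect the readout. The variance per run is $F(1-F)$, the smallest possible for an unbiased estimate.

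Success can also be heralded by imaging only the auxiliary wells and finding them empty. All $N$ atoms then remain, and they behave as ideal bosons in any later blind experiment. No blind procedure achieves this with probability above $F$. For independent atoms that each occupy a common ground state with probability $p$, one has $F\ge p^N$. Linear-optical distillation, in comparison, consumes several particles per output and only reduces the error [18].

We now compare with the best possible performance at $U=0$. We allow any single-particle unitaries, any number of empty wells, destructive number-resolving detection at any stage, feed-forward, and random settings. As above, there are no auxiliary atoms. Stanisic and Turner studied how well linear optics can flag distinguishable inputs without error [19]. We ask how well it can confirm indistinguishable ones.

Let $\rho_1$ describe $N$ atoms in the same hidden state. In Sec. II A we give an explicit state $\rho_0$ with $F=0$ that uses three hidden levels. Our second result is that *every non-interacting test accepts $\rho_1$ and $\rho_0$ with probabilities $P_1$ and $P_0$ that obey*

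$$
\sqrt{P_1}\le\sqrt{\eta_N}+\sqrt3\,N^3\sqrt{P_0},\qquad \eta_N=\frac{N!}{N^{N-1}} .\tag{4}
$$

A test without false positives therefore has $P_1\le\eta_N$, and full bunching behind a Fourier interferometer attains this value. The ordinary HOM effect is the exceptional case $\eta_2=1$. Beyond it, $\eta_3=2/3$, $\eta_5=0.192$, $\eta_{10}\approx0.0036$, and $\eta_N\sim\sqrt{2\pi}\,N^{3/2}e^{-N}$. Equation (3) gives $P_1=1$ and $P_0=0$ for all $N$.

The advantage persists when errors are tolerated. Consider deciding between $\rho_0$ and $\rho_F=(1-F)\rho_0+F\rho_1$, with both error probabilities at most $1/10$. Our interferometer needs $\lceil(\ln10)/F\rceil$ runs, which is optimal up to a constant factor. *Any non-interacting strategy that measures one preparation per run needs*

$$
n\ \ge\ \frac{0.4}{\eta_NF+3N^6F^2}\tag{5}
$$

*runs, even if it adapts between runs.* For $F=2^{-N}$ the comparison is $O(2^N)$ against at least $4^N/(10N^6)$. Exponentially small $F$ is the typical situation for many imperfect particles [8]. Because $\rho_0$ is entangled, Eqs. (4) and (5) concern methods that make no assumption about the source, such as the randomized protocol of Ref. [7].

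The same pulses can resolve the states that fail the test. The $X_k$ are the commuting Jucys-Murphy operators. Their joint eigenspaces, with projectors $\Pi_T$, are labeled by standard Young tableaux $T$. The eigenvalue of $X_k$ is the column index minus the row index of the box containing $k$, denoted $c_k(T)$ [20]. Our third result (Sec. I D) is that *a fixed sequence of at most $12N(N-1)$ rounds performs exactly*

$$
|\text{home}\rangle|\psi\rangle\ \longrightarrow\ \sum_T|c_2(T),\dots,c_N(T)\rangle\ \Pi_T|\psi\rangle ,\tag{6}
$$

*where $c_k$ labels the final well of atom $k$.* One image thus displays the tableau.

For permutation-invariant $\rho$, the shape of $T$ suffices to reproduce the statistics of every other blind experiment. For independent, identically prepared atoms, the row lengths divided by $N$ estimate the spectrum of the single-atom state [21], a task previously approached through Ramsey spectroscopy of alkaline-earth atoms [22]. More generally, *every blind measurement can be realized exactly with Eq. (1)*, although not always efficiently (Sec. I E).

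Real pulses will deviate from Eq. (2). If each two-well operation has a norm error of at most $\epsilon$, then

$$
\big|\sqrt{P_{\rm home}}-\sqrt F\,\big|\le\tfrac32N(N-1)\,\epsilon .\tag{7}
$$

False positives from such coherent errors are of second order in $\epsilon$, and they set the smallest detectable $F$. Section I F gives a variant for strong interactions that tolerates any dependence of $U$ on the hidden state, provided $|U|\gg J$. A dependence of $J$ on the hidden state, as reported for axial excitations [2], must be counted in $\epsilon$.

At the value $U/2\pi\approx115$ Hz of Ref. [2], Eq. (2) would take 17 ms, longer than the damping time measured there. At $U/2\pi=1$ kHz it takes 2 ms. The factor $N^6$ makes Eq. (5) a statement about large $N$. In contrast, exceeding $\eta_3=2/3$ takes only three atoms, six wells, and two rounds.

We have shown that the on-site interaction extends HOM interferometry from pairs to an exact measurement of the exchange symmetry of any number of atoms. The resulting interferometer certifies indistinguishability with an efficiency that non-interacting dynamics cannot reach, and it delivers the certified atoms for further use.

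---

# Supplementary Materials

**This section includes:**

- Materials and Methods
- Table S1

## Materials and Methods

## I. Protocols and pulse sequences

### A. Registers and single-atom operations

Each atom $k$ is assigned a set of wells, its *register*, which contains its home well. Registers are disjoint. Between operations each register holds one atom, and we write

$$
|x_1,\dots,x_N\rangle|\alpha_1,\dots,\alpha_N\rangle=a^\dagger_{x_1\alpha_1}\cdots a^\dagger_{x_N\alpha_N}|\text{vac}\rangle .
$$

The interaction plays no role in operations within a register. Tunneling pulses and bias phases therefore generate any unitary on its wells [23].

An internal Hamiltonian that is common to all wells commutes with Eq. (1) and with every $\hat P_\sigma$. We remove it by working in its rotating frame.

### B. The collision pulse

Consider two wells with zero bias. A single atom evolves under $\exp(i\sigma_x\int J\,dt)$.

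Two atoms with an antisymmetric hidden state, one in each well, have the spatial state $(|LR\rangle-|RL\rangle)/\sqrt2$. This state has zero energy for all $J$. With a symmetric hidden state, the spatial state is $|S\rangle=(|LR\rangle+|RL\rangle)/\sqrt2$, which couples only to $|+\rangle=(|LL\rangle+|RR\rangle)/\sqrt2$. In this basis [2],

$$
H=\begin{pmatrix}0&-2J\\-2J&U\end{pmatrix},\tag{S1}
$$

with eigenvalues $(U\pm\Omega)/2$, where $\Omega=\sqrt{U^2+16J^2}$.

For $0<\beta<\pi/2$, define a pulse by

$$
J=\frac{|U|}4\tan\beta,\qquad t=\frac{2\pi}\Omega=\frac{2\pi\cos\beta}{|U|}.
$$

Its area is $Jt=(\pi/2)\sin\beta$. On the space of Eq. (S1) it acts as the number $-e^{-iUt/2}=-e^{\mp i\pi\cos\beta}$, with the upper sign for $U>0$.

Now apply three pulses with $\beta=\pi/4$ and $\beta=\pi/4\pm\delta$, where $\cos\delta=\sqrt2-\tfrac12$. Then

$$
\sum e^{i\beta}=e^{i\pi/4}(1+2\cos\delta)=2+2i .\tag{S2}
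$$

The total area is $\pi$, so a single atom acquires the factor $-1$. A symmetric pair acquires $(-1)^3e^{\mp2\pi i}=-1$, and an antisymmetric pair acquires $+1$. This is Eq. (2). The total duration is $4\pi/|U|$.

In a round, wells $x_j$ of register $k$ are paired with the home wells of distinct atoms $j<k$. Because the atoms are treated in descending order, these home wells are always occupied. Each pair of wells contributes a factor $-1$ in every branch. Dropping this global sign, the round applies $\hat P_{jk}$ if atom $k$ is in well $x_j$, and the identity if it is in an unpaired well.

### C. Projection onto the symmetric subspace

Let register $k$ have wells $1,\dots,k$, and set $\hat P_{kk}=1$. The splitting takes the home state to $k^{-1/2}\sum_j|j\rangle$, and the round applies $\sum_j|j\rangle\langle j|\otimes\hat P_{jk}$. After the splitting is undone, the home amplitude is $k^{-1}\sum_{j\le k}\hat P_{jk}=(1+X_k)/k$. Later steps do not involve register $k$.

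Every element of $S_k$ is uniquely a product $\tau\cdot(j\,k)$ with $\tau\in S_{k-1}$ and $j\le k$. By induction, the amplitude for all atoms to return home is

$$
\frac{1+X_2}2\,\frac{1+X_3}3\cdots\frac{1+X_N}N=\frac1{N!}\sum_\sigma\hat P_\sigma=\Pi .\tag{S3}
$$

This proves Eq. (3). The splitting, the round, and the recombination each take $k-1$ two-well operations, for a total of $3N(N-1)/2$.

For the variance, suppose a measurement with effects $E_m$ and scores $t_m$ estimates $F$ without bias for all states. Then $\sum_mt_mE_m=\Pi$, and

$$
\sum_mt_m^2E_m-\Pi=\sum_m(t_m-\Pi)E_m(t_m-\Pi)\ge0 .
$$

Its variance is therefore at least $F-F^2$.

For the heralding probability, note that in first quantization the hidden-state projector $\Pi$ commutes with every operator on positions. A blind procedure thus cannot end with all $N$ atoms in the symmetric subspace with probability above $F$.

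### D. Measuring the Young tableau

We measure $X_k$ exactly, with atom $k$ as the pointer. The construction combines qubitization [24], quantum signal processing [25], and the factorization of lossless filters [26] with an explicit interpolating polynomial.

Set $K=k-1$. The spectrum of $X_k$ consists of integers in $[-K,K]$ [20]. Let $\Pi_{k,c}$ be its spectral projectors. Label the wells of register $k$ by $(c,j)$, with $c\in\{-K,\dots,K\}\cup\{*\}$ and $j\in\{1,\dots,K\}$.

#### 1. The walk operator

On the index $j$ and the hidden states, define

$$
|s\rangle=K^{-1/2}\sum_j|j\rangle,\qquad \mathcal S=\sum_j|j\rangle\langle j|\otimes\hat P_{jk},\qquad R=2|s\rangle\langle s|-1,\qquad W=R\,\mathcal S .
$$

Applying $W$ or $W^{-1}=\mathcal SR$ to the wells with one value of $c$ costs one round and one single-atom operation.

Since $R|s\rangle=|s\rangle$, we have

$$
(W+W^{-1})|s\rangle|\psi\rangle=(R+1)\,\mathcal S\,|s\rangle|\psi\rangle=\frac2K\,|s\rangle X_k|\psi\rangle .
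$$

Hence, for any polynomial $\phi$,

$$
\phi\big(\tfrac K2(W+W^{-1})\big)\,|s\rangle|\psi\rangle=|s\rangle\,\phi(X_k)|\psi\rangle .\tag{S4}
$$

#### 2. An exact filter

Let $L=2K$, and define the polynomial of degree $8K$

$$
f(y)=\Big(1-\frac{y^2}{L^2}\Big)^{L}\prod_{m=1}^{L}\Big(1-\frac{y^2}{m^2}\Big).\tag{S5}
$$

It equals 1 at $y=0$ and vanishes at the other integers in $[-L,L]$. Thus $f(X_k-c)=\Pi_{k,c}$ for integers $|c|\le K$.

For $|y|\le L$ and $m>L$, concavity gives $1-y^2/m^2\ge(1-y^2/L^2)^{L^2/m^2}$. Since $\sum_{m>L}L^2/m^2\le L$, it follows that

$$
\prod_{m>L}\Big(1-\frac{y^2}{m^2}\Big)\ge\Big(1-\frac{y^2}{L^2}\Big)^L .
$$

Euler's product for the sine then gives $|f(y)|\le|\sin\pi y/\pi y|$. Consequently, for $|y|\le K$,

$$
\sum_{c=-K}^Kf(y-c)^2\le\sum_{c\in\mathbb Z}\frac{\sin^2\pi(y-c)}{\pi^2(y-c)^2}=1 .\tag{S6}
$$

Define the polynomials $p_c(z)=z^{8K}f\big(\tfrac K2(z+z^{-1})-c\big)$, of degree $16K$. By Eq. (S6), $1-\sum_c|p_c|^2$ is a nonnegative trigonometric polynomial of degree at most $16K$ on the unit circle. By the Fejér-Riesz theorem, it equals $|p_*|^2$ for a polynomial $p_*$ of degree at most $16K$. The vector $\mathbf p(z)=\sum_cp_c(z)|c\rangle$, now including $c=*$, has unit norm on the circle.

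#### 3. The pulse sequence

Write $\mathbf p(z)=\sum_{n=0}^dv_nz^n$ with $v_d\ne0$ and $d\ge1$. The coefficient of $z^d$ in $\|\mathbf p\|^2=1$ gives $v_0^\dagger v_d=0$.

Let $G$ project onto $v_d$. Then $(1-G+z^{-1}G)\,\mathbf p(z)$ is a polynomial of degree at most $d-1$, again with unit norm on the circle. Iterating this step gives

$$
\mathbf p(z)=\prod_{n=1}^{d'}(1-G_n+zG_n)\,v,\qquad d'\le16K,\tag{S7}
$$

with rank-one projectors $G_n$ and a constant unit vector $v$.

With $z$ replaced by $W$, each factor costs one round. We rotate the index $c$ so that the range of $G_n$ becomes $c=0$, apply $W$ to those wells, and rotate back.

The sequence for atom $k$ is as follows. Prepare $|c=0\rangle|s\rangle$, apply $W^{-8K}$, rotate $|0\rangle$ into $v$, and apply the factors of Eq. (S7). By Eq. (S4), the terms with $c\ne*$ in the resulting state are

$$
\sum_{c=-K}^K|c\rangle|s\rangle\,\Pi_{k,c}|\psi\rangle .
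$$

They already have unit norm, so the term with $c=*$ vanishes. A last single-atom operation maps $|s\rangle$ to one well.

This uses at most $24K$ rounds. Repeating it for $k=N,\dots,2$ applies $\prod_k\Pi_{k,c_k}$, which equals $\Pi_T$ if the $c_k$ belong to a tableau $T$ and vanishes otherwise [20]. This proves Eq. (6), with at most $\sum_k24(k-1)=12N(N-1)$ rounds. Each round is accompanied by $O(K^2)$ single-atom pulses, so there are $O(N^4)$ pulses in all.

### E. Arbitrary blind measurements

In first quantization the input is $N!^{-1/2}\sum_\sigma|\sigma\rangle\otimes\hat P_\sigma|\psi\rangle$, where $|\sigma\rangle$ is the correspondingly permuted list of home wells. An effect $O$ on positions therefore acts on $|\psi\rangle$ as

$$
E=\frac1{N!}\sum_{\sigma,\tau}\langle\sigma|O|\tau\rangle\,\hat P_\sigma^\dagger\hat P_\tau .\tag{S8}
$$

Thus every blind effect is a linear combination of permutations.

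If $\rho$ is permutation invariant, $E$ can be replaced by its average over conjugation by $S_N$. This average is central in the group algebra, so it has the form $\sum_\lambda e_\lambda\Pi_\lambda$, where $\Pi_\lambda$ is the sum of the $\Pi_T$ of shape $\lambda$. Any blind experiment is then reproduced by measuring $\lambda$ and announcing the outcome $E$ with probability $e_\lambda$.

Conversely, let $\{E_m\}$ be any finite measurement whose effects are linear combinations of permutations. We realize it by oblivious amplitude amplification [27]. Each $E_m$ has a finite spectrum, so $\sqrt{E_m}$ is a polynomial in $E_m$, and we can write $\sqrt{E_m}=\sum_\sigma\mu_{m\sigma}\hat P_\sigma$. Choose an integer $q$ so large that $\theta=\pi/(4q+2)$ obeys $N!\,\sin^2\theta\sum_{m,\sigma}|\mu_{m\sigma}|^2\le1$. Define a unitary $Y$ by three steps:

1. Split atom $N$ over wells $(m,\sigma)$ with amplitudes $\sqrt{N!}\,\mu_{m\sigma}\sin\theta$, and place the remaining amplitude in a spare well.
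2. Apply $\hat P_\sigma$ in each well $(m,\sigma)$. This is a sequence of rounds, because the transpositions $(j\,N)$ generate $S_N$.
3. For each $m$, map the uniform superposition of the wells $(m,\sigma)$ to an output well $m$.

Let $Q'$ project onto the output wells, and set $Q=Y|\text{home}\rangle\langle\text{home}|Y^\dagger$. Then

$$
Y|\text{home}\rangle|\psi\rangle=\sin\theta\,|\varphi_1\rangle+\cos\theta\,|\varphi_0\rangle,\qquad|\varphi_1\rangle=\sum_m|m\rangle\sqrt{E_m}\,|\psi\rangle,
$$

with $Q'|\varphi_0\rangle=0$. Since this holds for every $|\psi\rangle$, we have $QQ'Q=\sin^2\theta\,Q$.

The plane of $|\varphi_0\rangle$ and $|\varphi_1\rangle$ is therefore invariant under $Q$ and $Q'$, and $(2Q-1)(1-2Q')$ rotates it by $2\theta$. After $q$ rotations the angle is $\pi/2$ and the state is exactly $|\varphi_1\rangle$. The reflections require only bias phases, $Y$, and $Y^\dagger$. The last is available because each round is its own inverse.

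### F. Pulse errors and state-dependent interactions

Suppose each actual operation is unitary and differs from the ideal one by at most $\epsilon$ in norm, on states of the ideal sequence. Replacing the $3N(N-1)/2$ operations one at a time changes the final state, or a purification of it, by at most $\tfrac32N(N-1)\epsilon$. The norm of its all-home component changes by no more. This proves Eq. (7).

Now let the interaction be any Hermitian operator on symmetric hidden pair states, commuting with the internal Hamiltonian, whose eigenvalues satisfy $|u|\ge U_{\min}$. Replace the three pulses by the following sequence: tunnel for a time $t=\pi/2J$, exchange the positions of the two tweezers, and apply a phase $i$ per atom.

A single atom returns to its initial position with the factor $i^2=-1$. A pair that is unaffected by the tunneling acquires $-\hat P_{jk}$, as required. This is exactly the case for an antisymmetric pair.

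For a symmetric pair with eigenvalue $u$, let $|w\rangle=|S\rangle+(2J/u)|+\rangle$. Equation (S1) with $U=u$ gives $H|w\rangle=-(4J^2/u)|S\rangle$. Therefore

$$
\big\|(e^{-iHt}-1)|S\rangle\big\|\le\frac{4J^2t}{|u|}+\frac{4J}{|u|}\le(2\pi+4)\frac J{U_{\min}} .\tag{S9}
$$

Different eigenvalues belong to orthogonal invariant subspaces, so Eq. (2) holds with $\epsilon\le(2\pi+4)J/U_{\min}$.

## II. Bounds for non-interacting atoms

### A. Detection records and test states

We first take the protocol to be deterministic, with finitely many steps and wells. We may assume that the detectors are read one at a time and that all atoms are eventually detected, since additional results can be ignored.

For a fixed history of counts the settings are fixed. Each detector then has a row vector $a\in\mathbb C^N$, whose entries are the single-atom amplitudes to reach it from the $N$ input wells. Along each history, $\sum a^\dagger a=1$.

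We work in first quantization. A *record* $x$ specifies the history and the detector reached by each labeled particle. The physical outcome is a function of the record, so bounds on records suffice. Let $A$ be the matrix whose row $A_i$ belongs to the detector reached by particle $i$. The amplitude of $x$ for the position state $|\mu_1,\dots,\mu_N\rangle$ is $\prod_iA_{i\mu_i}$. For $\rho_1$, the probability of $x$ is

$$
p_1(x)=|\mathrm{per}\,A|^2/N!\,.\tag{S10}
$$

For $\mu\ne\nu$, let $|\chi_{\mu\nu}\rangle$ have hidden state 1 in well $\mu$, hidden state 2 in well $\nu$, and hidden state 0 in all other wells. There are $D=N(N-1)$ such states. Define

$$
|\tilde\chi_{\mu\nu}\rangle=(1-\Pi)|\chi_{\mu\nu}\rangle=|\chi_{\mu\nu}\rangle-\frac1D\sum_{\mu'\ne\nu'}|\chi_{\mu'\nu'}\rangle,\qquad\rho_0=\frac1{D-1}\sum_{\mu\ne\nu}|\tilde\chi_{\mu\nu}\rangle\langle\tilde\chi_{\mu\nu}| .
$$

This state is normalized and has $F=0$.

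For the input $|\chi_{\mu\nu}\rangle$, the amplitude of $x$ with particles $i$ and $j$ in hidden states 1 and 2 is $w^{ij}_{\mu\nu}/\sqrt{N!}$, where

$$
w^{ij}_{\mu\nu}=A_{i\mu}A_{j\nu}M^{ij}_{\mu\nu}.
$$

Here $M^{ij}_{\mu\nu}=M^{ij}_{\nu\mu}$ is the permanent of $A$ with rows $i,j$ and columns $\mu,\nu$ deleted. The Laplace expansion gives $\sum_{\mu\ne\nu}w^{ij}_{\mu\nu}=\mathrm{per}\,A$, so the probability of $x$ for $\rho_0$ is

$$
p_0(x)=\frac1{(D-1)N!}\sum_{i\ne j}\sum_{\mu\ne\nu}\Big|w^{ij}_{\mu\nu}-\frac{\mathrm{per}\,A}D\Big|^2 .\tag{S11}
$$

Only records with $p_1(x)>0$ need to be bounded, and their rows are all nonzero. For such a record, let $a$ be the row of the first detector that registers an atom. Let $\theta_j$ be the angle between the complex lines spanned by $A_j$ and $a$, and set

$$
s(x)=\sum_j\sin^2\theta_j .
$$

We show that records with small $s$ are rare, and that all other records also occur for $\rho_0$.

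### B. Records with nearly parallel rows

We prove that for $0<g<1$,

$$
\sum_{x:\,s(x)\le g}p_1(x)\le\frac{\eta_N}{1-g}.\tag{S12}
$$

We use the inequality of Carlen, Lieb, and Loss [28]: every complex $N\times N$ matrix obeys

$$
|\mathrm{per}\,A|\le \frac{N!}{N^{N/2}}\prod_j\|A_j\| .
$$

Let $u=a^\dagger/\|a\|$. If $s(x)\le g$, then $\prod_j\cos^2\theta_j\ge1-g$, and therefore

$$
p_1(x)\le\frac{N!}{N^N}\prod_j\|A_j\|^2\le\frac{N!}{N^N(1-g)}\prod_j|A_ju|^2 .\tag{S13}
$$

The last product is the probability of $x$ when all $N$ particles enter in the single-particle state $u$.

Before the first detection there is only one possible history. Let $a_1,a_2,\dots$ be its detector rows, omitting any that vanish, and define $B_t=1-\sum_{t'<t}a_{t'}^\dagger a_{t'}\ge0$.

Now sum the last product in Eq. (S13) over all records whose first detection is at step $t$. These records share the same $u$. The sum is the probability of a first detection at that step, whatever feed-forward follows. It equals

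$$
b^N-(b-\|a_t\|^2)^N,\qquad b=u^\dagger B_tu .
$$

The matrix $B_t-r\,a_t^\dagger a_t$ is positive semidefinite for $0\le r\le1$. Jensen's inequality therefore gives

$$
\begin{aligned}
\mathrm{Tr}\,B_t^N-\mathrm{Tr}\,B_{t+1}^N&=N\|a_t\|^2\int_0^1u^\dagger\big(B_t-r\,a_t^\dagger a_t\big)^{N-1}u\;dr\\
&\ge N\|a_t\|^2\int_0^1\big(b-r\|a_t\|^2\big)^{N-1}dr=b^N-(b-\|a_t\|^2)^N .
\end{aligned}\tag{S14}
$$

The left side telescopes, and its sum over $t$ is at most $\mathrm{Tr}\,B_1^N=N$. Together with Eq. (S13), this proves Eq. (S12).

### C. The remaining records

We prove that every record with $p_1(x)>0$ obeys

$$
s(x)\,p_1(x)\le3D^2(D-1)\,p_0(x).\tag{S15}
$$

For fixed $i\ne j$, write

$$
w^{ij}_{\mu\nu}=\frac{\mathrm{per}\,A}D\,(1+e_{\mu\nu}),\qquad\xi_{ij}^2=\sum_{\mu\ne\nu}|e_{\mu\nu}|^2 .
$$

Note that $\xi_{ij}=\xi_{ji}$. Equations (S10) and (S11) give

$$
p_0=\frac{p_1}{D^2(D-1)}\sum_{i\ne j}\xi_{ij}^2 .\tag{S16}
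$$

Suppose first that $\xi=\xi_{ij}<1$. Then no $w^{ij}_{\mu\nu}$ vanishes, so all entries of $A_i$ and $A_j$ are nonzero. The symmetry of $M^{ij}$ implies

$$
A_{i\mu}A_{j\nu}(1+e_{\nu\mu})=A_{i\nu}A_{j\mu}(1+e_{\mu\nu}).
$$

Fix $\nu$ and set $\kappa=A_{j\nu}/A_{i\nu}$. For $\mu\ne\nu$,

$$
|A_{j\mu}-\kappa A_{i\mu}|=|A_{j\mu}|\,\frac{|e_{\nu\mu}-e_{\mu\nu}|}{|1+e_{\nu\mu}|}\le|A_{j\mu}|\,\frac{\sqrt2\,\xi}{1-\xi},
$$

and for $\mu=\nu$ the left side is zero.

The angle $\theta$ between the two rows therefore satisfies $(1-\xi)\sin\theta\le\sqrt2\,\xi$. It follows that $\sin\theta\le(1+\sqrt2)\,\xi$, and hence $\sin^2\theta\le6\,\xi^2$. The last inequality also holds trivially when $\xi\ge1$.

Choose $i$ to be a particle found at the first detector, so that $A_i=a$. Keeping only the terms $(i,j)$ and $(j,i)$ in Eq. (S16) bounds the sum there from below by $2s/6=s/3$. This proves Eq. (S15).

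### D. Acceptance probabilities and number of runs

Split the accepted records according to whether $s\le g$. Equations (S12) and (S15), with $D^2(D-1)\le N^6$, give

$$
P_1\le\frac{\eta_N}{1-g}+\frac{3N^6P_0}g .
$$

This inequality is linear in $P_0$ and $P_1$, so it also holds for randomized protocols. Its infimum over $g$ is Eq. (4).

To see that the bound is sharp at $P_0=0$, take a Fourier interferometer and accept when all atoms leave by the same port. For each of the $N$ ports, all $N!$ assignments of inputs to particles have equal amplitude, of modulus $N^{-N/2}$. By Eq. (S8), each port contributes the effect $(N!/N^N)\,\Pi$. The total is $\eta_N\Pi$.

For Eq. (5), let $p_F=(1-F)p_0+Fp_1$ and $\Lambda=6D^2(D-1)$. There are two kinds of records.

- If $p_1>\Lambda p_0$, then $s<1/2$ by Eq. (S15). By Eq. (S12), these records have total $p_1$ at most $2\eta_N$. Each obeys $(\sqrt{p_F}-\sqrt{p_0})^2\le p_F-p_0\le Fp_1$.
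- If $p_1\le\Lambda p_0$ and $p_0>0$, then $(\sqrt{p_F}-\sqrt{p_0})^2\le F^2(p_1-p_0)^2/p_0\le F^2(\Lambda p_1+p_0)$.

Records with $p_0=p_1=0$ do not contribute. Summing, and using $\Lambda+1\le6N^6$, we find

$$
\sum_x\sqrt{p_0\,p_F}=1-\frac12\sum_x\big(\sqrt{p_F}-\sqrt{p_0}\big)^2\ge1-h,\qquad h=\eta_NF+3N^6F^2 .\tag{S17}
$$

Equation (5) is trivial for $h\ge1$, so assume $h<1$. The bound (S17) holds for every setting. By conditioning on earlier runs and on any random choices, the overlap of the two distributions after $n$ runs is at least $(1-h)^n\ge1-nh$.

Processing the data cannot decrease this overlap. A decision with both errors at most $1/10$ has an overlap of at most $2\sqrt{0.1\times0.9}=0.6$. Hence $nh\ge0.4$, which is Eq. (5). For $F=2^{-N}$ we have $\eta_N\le N^6F$, so $h\le4N^6F^2$ and $n\ge4^N/(10N^6)$.

With the interferometer of Eq. (3), we choose $\rho_F$ if any run returns all atoms home. This never happens for $\rho_0$, and it fails to happen for $\rho_F$ with probability $(1-F)^n\le e^{-nF}$. Thus $\lceil(\ln10)/F\rceil$ runs suffice. No measurement can succeed with fewer than $0.8/F$ runs, because the trace distance between $\rho_0^{\otimes n}$ and $\rho_F^{\otimes n}$ is at most $nF$.

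## Tables

**Table S1. The three pulses that realize Eq. (2).** The entries are rounded from the exact values in Sec. I B. The bias is zero, and the order of the pulses is arbitrary.

| Pulse | $\beta$ | $J/\lvert U\rvert$ | Duration in units of $2\pi/\lvert U\rvert$ |
|---|---|---|---|
| 1 | $21.09^\circ$ | 0.096 | 0.933 |
| 2 | $45^\circ$ | 0.250 | 0.707 |
| 3 | $68.91^\circ$ | 0.648 | 0.360 |
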